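\documentclass[12pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{op}{Open Problem}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\setlist{itemsep=0ex,topsep=0.5ex}

\begin{document}

{\noindent\Large\bfseries Orthogonal Decompositions of Minor-Free Graphs\\
by Folding Intervals\par}

\bigskip\noindent Claude. Autonomous unpublished manuscript

\bigskip\noindent\emph{Abstract.}
This paper gives a short proof that every $n$-vertex graph in a proper
minor-closed class has a tree decomposition and a path decomposition whose bags
have bounded intersections, where the bags of the path decomposition have total
size at most $5n$. With $O(n)$ in place of $5n$, this is the main theorem on
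minor-closed classes of Dujmovi\'c, Joret, Morin, Norin and Wood. As they do, we
start from the graph minor structure theorem. We then represent vertices by
intervals, choose the lengths by one recurrence, and fold each piece of the
structure into the intervals of its apex vertices. Finally, we show that the more
detailed statement from which the theorem was originally deduced is false, and we
prove a corrected version.

\section{Introduction}

A graph of large treewidth may still have two tree decompositions that cut across
each other, so that a bag of one has few vertices in common with a bag of the
other. A planar grid is the basic example: sweep it once by rows and once by
columns. The second sweep is also economical, since it uses each vertex at most
twice. Now add a vertex adjacent to the whole grid. The new vertex must last
throughout the sweep, but a single such vertex is cheap. This paper is about
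keeping the total cost linear when many such graphs are glued together.

We use the terminology of \citet{DJMNW}. A \emph{tree decomposition} of a graph
$G$ consists of a tree $T$ and \emph{bags} $T_x\subseteq V(G)$, for $x\in V(T)$,
such that the ends of each edge share a bag, and the nodes whose bags contain any
given vertex form a non-empty subtree. It is a \emph{path decomposition} if $T$
is a path. Its \emph{width} is $\max_x|T_x|-1$ and its \emph{magnitude} is
$\sum_x|T_x|$. Decompositions $T$ and $P$ are \emph{$k$-orthogonal} if
$|T_x\cap P_i|\leq k$ for all $x$ and $i$. We prove the following.

\begin{thm}\label{Main}
For each graph $H$ there is an integer $k$ such that every $H$-minor-free graph
on $n$ vertices has a tree decomposition $T$ and a path decomposition $P$, where
$T$ and $P$ are $k$-orthogonal and $P$ has magnitude at most $5n$.
\end{thm}

With magnitude $O(n)$, this is the first of the main results announced by
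\citet{DJMNW}.\footnote{Statement numbers for \citep{DJMNW} refer to the arXiv
version. Its authors have published a corrigendum \citep{Corrigendum}, whose text
we were unable to consult. We therefore claim no priority for the counterexamples
in Section~\ref{Limits}.} The magnitude bound is what makes the theorem imply
treewidth $O(\sqrt n)$. \citet{LNW} obtained orthogonal tree and path
decompositions for the larger classes defined by an excluded odd minor. Their
theorem does not bound the magnitude, and no linear bound holds in that
generality.

The argument in \citep{DJMNW} combines the graph minor structure theorem with the
layered tree decompositions of \citet{DMW}. It merges the layerings of the pieces
by induction, and afterwards inserts the apex vertices and counts their
occurrences. Its conclusion \citep[Theorem~17]{DJMNW} says in addition that the
vertices lying in several bags of $P$ form a set on which $T$ has bounded width.
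\emph{This addition is false}, already for $H=K_6$, and the original proof of
orthogonality relies on it. Section~\ref{Limits} gives a counterexample, and
proves the rest of that statement with the false condition replaced by a bound on
the size of the set. It also shows that the two companion claims in \citep{DJMNW},
on string graphs and crossing number, do not hold.

Our proof has no layerings to merge, and it treats apex vertices and the vertices
of clique-sums in the same way. Each vertex is given an interval, which records
the bags of $P$ that contain it (Section~\ref{Intervals}). A graph on a surface,
even with vortices, can be laid out with intervals of \emph{any} prescribed
lengths, and the layout can be folded by any constant factor
(Section~\ref{Surfaces}). After folding, the apex vertices of a piece need only a
small fraction of the length used by that piece. So all the extra length is at
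most half of the total, and the total is linear (Section~\ref{MinorClosed}). The
structure theorem is the only deep result that we use, and no lemma of
\citep{DJMNW} or \citep{DMW} is assumed.

Some of the ingredients are well known. Lemma~\ref{RootPaths} goes back to
\citet{Eppstein}, and the bound $2g+3$ is from \citep{DMW}. Our treatment of
vortices follows \citet{Grohe} and \citep{DMW}. Folding a line in a zigzag is a
standard device in metric embeddings. Objects of different sizes were used to
handle clique-sums, in another setting, by \citet{Boxes}.

\section{Intervals}\label{Intervals}

Suppose that each vertex $v$ of a graph $G$ has a \emph{radius} $r(v)>0$. Write
$r(X):=\sum_{v\in X}r(v)$. A \emph{placement} of $G$ gives each vertex $v$ a
\emph{centre} $c(v)\in\mathbb R$ so that
\begin{equation}\label{Edge}
|c(v)-c(w)|\leq\max\{r(v),r(w)\}\qquad\text{for every edge }vw.
\end{equation}
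Let $I(v):=[c(v)-r(v),\,c(v)+r(v)]$. Then \eqref{Edge} says that one of $I(v)$
and $I(w)$ contains the centre of the other. The \emph{ply} of a set
$X\subseteq V(G)$ is the maximum, over $z\in\mathbb R$, of the number of vertices
$v\in X$ with $z\in I(v)$.

The reason for requiring \eqref{Edge}, and not just $I(v)\cap I(w)\neq\emptyset$,
is that it leaves room inside every clique.

\begin{lem}\label{Clique}
For every placement and every non-empty clique $K$, the set
$\bigcap_{v\in K}I(v)$ is an interval of length at least $\min_{v\in K}r(v)$.
\end{lem}

\begin{proof}
Choose $u\in K$ so that $I(u)$ starts last, and $w\in K$ so that $I(w)$ ends first
(possibly $u=w$). By \eqref{Edge},
\[
(c(w)+r(w))-(c(u)-r(u))\geq r(u)+r(w)-\max\{r(u),r(w)\}=\min\{r(u),r(w)\}.\qedhere
\]
\end{proof}

\section{Surfaces and Vortices}\label{Surfaces}

A \emph{root path} in a rooted tree is a path with the root as one end. The next
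lemma is usually stated for breadth-first search trees. We include the proof,
since we need it for other trees.

\begin{lem}[see \citep{Eppstein,DMW}]\label{RootPaths}
Let $F$ be a rooted spanning tree of a connected graph $G$ of Euler genus at most
$g$. Then $G$ has a tree decomposition in which each bag is the union of at most
$2g+3$ root paths of $F$.
\end{lem}

\begin{proof}
Take a cellular embedding of $G$ in a surface of Euler genus $g'\leq g$. Add
edges, allowing loops and parallel edges, until each face is incident with at most
three vertices. For a subtree $X$ of $F$, let $\gamma_X$ be the closed curve
bounding a thin neighbourhood of $X$. It visits exactly the faces incident with
$X$, and it crosses each edge outside $E(X)$ once for each end of that edge in $X$.

Let $D$ be the spanning subgraph of the dual formed by the duals of the edges not
in $F$. The curve $\gamma_F$ shows that $D$ is connected. By Euler's formula, $D$
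has $|V(D)|-1+g'$ edges. So a spanning tree $T$ of $D$ omits $g'$ of them. Let $Y$
be the set of ends of the corresponding $g'$ edges of $G$. For each face $f$, let
$T_f$ be the union of the root paths ending in $Y$ or at a vertex of $f$. There
are at most $2g+3$ such paths, and the ends of each edge share a bag.

Consider a vertex $v$, and let $X$ be the subtree formed by $v$ and its
descendants. If $v$ is the root or $X$ meets $Y$, then $v$ is in every bag.
Otherwise, $v\in T_f$ if and only if $f$ is incident with $X$. In this case
$\gamma_X$ crosses the edge from $v$ to its parent once, and every other edge that
it crosses is dual to an edge of $T$. Cutting $\gamma_X$ at that one crossing
gives a walk in $T$ through exactly the nodes whose bags contain $v$.
\end{proof}

A graph is \emph{$h$-almost-embeddable} if deleting a set of at most $h$
\emph{apex} vertices leaves a graph $G_0\cup G_1\cup\dots\cup G_p$, with
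$p\leq h$, such that:
\begin{itemize}
\item $G_0$ is embedded in a surface of Euler genus at most $h$, in which there
are disjoint closed discs $D_1,\dots,D_p$, each meeting $G_0$ only in vertices on
its boundary;
\item the \emph{vortices} $G_1,\dots,G_p$ are pairwise disjoint, and
$V(G_i)\cap V(G_0)$ consists of the vertices $x_1,\dots,x_t$ of $G_0$ on $D_i$,
listed in order around $D_i$;
\item $G_i$ has a path decomposition $(B_{x_1},\dots,B_{x_t})$ of width at most
$h$, with $x_j\in B_{x_j}$ for each $j$.
\end{itemize}

\begin{lem}\label{Fold}
Let $G$ be $h$-almost-embeddable with no apex vertices, and let $N\subseteq V(G)$
be a set of vertices with arbitrary positive radii. Let $m\geq1$ be an integer,
and let $J$ be a closed interval of length $r(N)/m$. Then $G[N]$ has a placement
with all centres in $J$, and a tree decomposition in which every bag has ply at
most $(6h+3)(6m+h+1)$.
\end{lem}

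\begin{proof}
We may assume that $N\neq\emptyset$ and $J=[0,\rho]$, where $\rho:=r(N)/m$. Let
$\Omega$ be the set of vertices of $G_0$ on the discs. Form $G^+$ from $G_0$ by
adding the path $x_1\dots x_t$ along each disc, and a new vertex $s$ adjacent to
all of $\Omega$. One handle per disc suffices to embed the edges at $s$, so $G^+$
has Euler genus at most $3h$. Add edges inside faces until $G^+$ is connected.

Put $r(v):=0$ for every $v\notin N$. Give the edges from $s$ to $\Omega$ length
$0$, and give every other edge $vw$ of $G^+$ length $\max\{r(v),r(w)\}$. Let
$d(v)$ be the distance from $s$ to $v$ in $G^+$, and extend $d$ by $0$ to the
remaining vertices of the vortices. Thus $d$ vanishes on every vortex, and so it
satisfies \eqref{Edge} on all edges of $G$. Summing along a path gives
$0\leq d(v)\leq2r(N)=2m\rho$. Now fold, by setting
\[
c(v):=\varphi(d(v)),\qquad\text{where }\ \varphi(z):=\min_{i\in\mathbb Z}|z-2i\rho|.
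\]
The map $\varphi$ takes values in $J$ and does not increase distances. Hence $c$
is a placement of $G[N]$ with centres in $J$.

Let $F$ be a shortest-path tree of $G^+$ rooted at $s$, in which every vertex of
$\Omega$ is a child of $s$. Lemma~\ref{RootPaths} gives a tree decomposition of
$G^+$ whose bags are unions of at most $6h+3$ root paths. For each $x\in\Omega$,
add $B_x$ to each bag that originally contained $x$. Every edge of a vortex is now
in a bag. For a vertex $w$ of a vortex, the vertices $x$ with $w\in B_x$ form a
path in $G^+$, which includes $w$ if $w\in\Omega$. So the bags containing $w$ form
a subtree. Restricting to $N$ gives a tree decomposition of $G[N]$.

A root path $R$ has at most one vertex in $\Omega$, so it accounts for at most
$h+1$ added vertices. It therefore suffices to show that $V(R)\cap N$ has ply at
most $6m$. Let $u,w$ be distinct vertices of $V(R)\cap N$. The subpath of $R$
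between them avoids $s$, and its edges at $u$ and $w$ have lengths at least $r(u)$
and $r(w)$. Thus $|d(u)-d(w)|\geq\max\{r(u),r(w)\}$. Split $V(R)\cap N$ into $2m$
classes, according to which of $[0,\rho],\dots,[(2m-1)\rho,2m\rho]$ contains
$d(v)$, breaking ties arbitrarily. On each of these ranges $\varphi$ is an
isometry. So for distinct $u,w$ in one class,
\[
|c(u)-c(w)|\geq\max\{r(u),r(w)\}>0 .
\]
In particular, if $z<c(u)<c(w)$ then $z\notin I(w)$. Hence, among the intervals of
one class that contain a point $z$, at most one is centred to the right of $z$.
Likewise at most one is centred to the left of $z$, and at most one at $z$. Each
class thus has ply at most $3$, as required.
\end{proof}

\section{Minor-Closed Classes}\label{MinorClosed}

For a tree decomposition $S$ of $G$, the \emph{torso} at a node $x$ is the graph
obtained from $G[S_x]$ by making $S_x\cap S_y$ a clique for each neighbour $y$ of
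$x$. We use the following standard form of the graph minor structure
theorem.\footnote{The bound on $|S_x\cap S_y|$ is sometimes left out of the
statement. It follows after increasing $h$, since $h$-almost-embeddable graphs
have bounded clique number \citep{JW}.}

\begin{thm}[\citet{RS}]\label{GMST}
For each graph $H$ there is an integer $h\geq1$ such that every $H$-minor-free
graph has a tree decomposition whose torsos are $h$-almost-embeddable, and in
which adjacent bags share at most $h$ vertices.
\end{thm}

\begin{lem}\label{Glue}
For each graph $H$ there is an integer $k$ such that every $H$-minor-free graph
$G$ on $n$ vertices has radii $r(v)\geq1$ with $r(V(G))\leq2n$, a placement, and a
tree decomposition $T$ in which every bag has ply at most $k$.
\end{lem}

\begin{proof}
Let $h$ and the tree decomposition $S$ be given by Theorem~\ref{GMST}. Adding
edges to $G$ only makes the task harder, so assume that $G[S_x]$ equals the torso
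at $x$ for each node $x$. Root $S$. Let $K_x$ be the intersection of $S_x$ with
the bag of its parent, with $K_x:=\emptyset$ at the root. Let $L_x$ consist of
$K_x$ and the apex vertices of $G[S_x]$, and let $N_x:=S_x\setminus L_x$. Then
$K_x$ is a clique and $|L_x|\leq2h$. A vertex lies in $S_x\setminus K_x$ only for
the highest node $x$ whose bag contains it. So the sets $S_x\setminus K_x$
partition $V(G)$, and the sets $N_x$ are pairwise disjoint.

\medskip\noindent\emph{Radii.} Define
\begin{equation}\label{Recurrence}
\rho_x:=\frac{r(N_x)}{4h}\qquad\text{and}\qquad r(v):=1+\sum_{y\,:\,v\in L_y}\rho_y .
\end{equation}
If $v\in N_x\cap L_y$, then $y$ is a proper descendant of $x$. Hence
\eqref{Recurrence} determines the numbers $\rho_x$ from the leaves upwards, and
then determines every radius. Moreover,
\[
r(V(G))=n+\sum_y|L_y|\,\rho_y\leq n+\tfrac12\sum_y r(N_y)\leq n+\tfrac12\,r(V(G)),
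\]
which gives $r(V(G))\leq2n$. Note that $r(v)\geq\rho_x$ for each $v\in L_x$.

\medskip\noindent\emph{Centres.} Process the nodes from the root downwards. At
node $x$ we choose centres for $S_x\setminus K_x$ so that \eqref{Edge} holds in
$G[S_x]$. The clique $K_x$ has already been placed, so by Lemma~\ref{Clique} some
closed interval $J_x$ of length $\rho_x$ lies in $I(v)$ for every $v\in K_x$. (If
$K_x=\emptyset$, take any interval of this length.) Put the centres of
$L_x\setminus K_x$ anywhere in $J_x$. Now $J_x\subseteq I(v)$ for every
$v\in L_x$.

Apply Lemma~\ref{Fold} to $G[S_x]$ minus its apex vertices, with $N=N_x$, $m=4h$
and $J=J_x$. This gives centres in $J_x$ for the vertices of $N_x$, and a tree
decomposition $T^x$ of $G[N_x]$. The edges inside $K_x$ and the edges inside $N_x$
satisfy \eqref{Edge}. Any other edge of $G[S_x]$ can be written as $vw$ with
$v\in L_x$ and $w\notin K_x$. Then $c(w)\in J_x\subseteq I(v)$, so \eqref{Edge}
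holds for this edge too.

\medskip\noindent\emph{Bags.} Add $L_x$ to every bag of $T^x$. The result is a
tree decomposition of $G[S_x]$ whose bags have ply at most
\[
k:=(6h+3)(25h+1)+2h .
\]
For each child $y$ of $x$, the clique $K_y$ lies in some bag of $T^x$ and in every
bag of $T^y$. Join such a node of $T^x$ to any node of $T^y$. Doing this for every
edge of $S$ gives the required tree decomposition $T$ of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Apply Lemma~\ref{Glue}, and let $P_i:=\{v\in V(G):i\in I(v)\}$ for
$i\in\mathbb Z$. Each vertex $v$ lies in a non-empty run of at most $2r(v)+1$
consecutive sets $P_i$. For each edge $vw$, the interval $I(v)\cap I(w)$ has length
at least $1$ by Lemma~\ref{Clique}, so it contains an integer. Thus the non-empty
sets $P_i$ form a path decomposition $P$ of magnitude at most $2r(V(G))+n\leq5n$.
Since every bag of $T$ has ply at most $k$, the decompositions $T$ and $P$ are
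$k$-orthogonal.
\end{proof}

\section{Layerings and Counterexamples}\label{Limits}

A \emph{weak path decomposition} is defined like a path decomposition, except that
the ends of an edge need only lie in the union of two consecutive bags. It is a
\emph{layering} if each vertex is in exactly one bag. Theorem~17 of \citep{DJMNW}
asserts that for each $H$ there exists $k$ such that every $n$-vertex
$H$-minor-free graph $G$ has a tree decomposition $T$, a weak path decomposition
$P$ of magnitude at most $kn$, and a set $A\subseteq V(G)$ with these properties:
\begin{enumerate}[label=(\alph*)]
\item $T$ and $P$ are $k$-orthogonal;
\item the restriction of $T$ to $A$ has width at most $k$;
\item the restriction of $P$ to $G-A$ is a layering;
\item each bag of $T$ has at most $k$ vertices in each layer of this layering.
\end{enumerate}
Property (d) follows from (a) and (c). We show that (b) is incompatible with them.

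\begin{prop}\label{Counter}
For every $k\geq1$, every $K_6$-minor-free graph $G'$ is a subgraph of a
$K_6$-minor-free graph $G$ for which \textup{(a)} and \textup{(c)} force
$V(G')\subseteq A$. In particular, if $G'$ is the $(k+1)\times(k+1)$ grid, then
\textup{(a)}, \textup{(b)} and \textup{(c)} cannot all hold for $G$.
\end{prop}

\begin{proof}
For each $v\in V(G')$, add a new $3k\times3k$ grid $\Gamma_v$ and join $v$ to all
of its vertices. Each block of the resulting graph $G$ is either a block of $G'$
or a planar graph plus one vertex. So $G$ has no $K_6$ minor.

Suppose that (a) and (c) hold and $v\in V(G')\setminus A$. Then $v$ lies in a
single bag $P_i$, and so $V(\Gamma_v)\subseteq P_{i-1}\cup P_i\cup P_{i+1}$. By
(a), the restriction of $T$ to $\Gamma_v$ has width at most $3k-1$. This is
impossible, as $\Gamma_v$ has treewidth $3k$. The last claim follows since the
$(k+1)\times(k+1)$ grid has treewidth $k+1$.
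\end{proof}

The error is in the gluing step of \citep[Lemma~16]{DJMNW}. An apex vertex of one
piece is put into $A$, but it may also lie in bags of the other piece, where it
has not been counted.

Proposition~\ref{Counter} shows that $G[A]$ may be forced to contain any given
$K_6$-minor-free graph. On the other hand, $A$ can always be chosen small.

\begin{cor}\label{Corrected}
For each graph $H$ and each $\varepsilon>0$ there is an integer $k$ such that every
$n$-vertex $H$-minor-free graph $G$ has a tree decomposition $T$, a weak path
decomposition $P$ of magnitude at most $(1+\varepsilon)n$, and a set $A$ of at most
$\varepsilon n$ vertices, satisfying \textup{(a)}, \textup{(c)} and \textup{(d)}.
\end{cor}

\begin{proof}
Apply Lemma~\ref{Glue}, and call its constant $k_0$. Let
$q:=\lceil8/\varepsilon\rceil$ and $A:=\{v:r(v)>q\}$, so that
$|A|\leq2n/q\leq\varepsilon n$. For $i\in\mathbb Z$, let $P_i$ consist of the
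vertices $v\in A$ for which $I(v)$ meets $[iq,(i+1)q)$, and the vertices
$v\notin A$ with $c(v)\in[iq,(i+1)q)$.

Consider an edge $vw$ with $r(v)\geq r(w)$. If $v\in A$, then $c(w)\in I(v)$, so
$v$ and $w$ share a bag. Otherwise $|c(v)-c(w)|\leq q$, so they lie in the same
bag or in consecutive bags. Thus $P$ is a weak path decomposition satisfying (c).
A vertex $v\in A$ is in at most $2r(v)/q+2\leq4r(v)/q$ bags, so the magnitude is
at most $n+8n/q\leq(1+\varepsilon)n$. Finally, if $v\in P_i$ then $I(v)$ contains
one of the integers $iq,\dots,(i+1)q$, since $r(v)\geq1$. Hence (a) and (d) hold
with $k:=(q+1)k_0$.
\end{proof}

Analogues of Theorem~\ref{Main} are claimed in
\citep[Lemma~24 and Theorem~26]{DJMNW} for string graphs with $O(n)$ crossings and
for graphs with crossing number $O(n)$. Cliques rule these out. A $q$-clique lies
in one bag of any tree decomposition, and in the union of two consecutive bags of
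any weak path decomposition, so it forces $k\geq q/2$. Yet $K_q$ together with
$q^4$ isolated vertices has both a plane drawing and a string representation with
fewer crossings than vertices. The $O(\sqrt n)$ treewidth bounds for those classes
remain true. Indeed, the construction of $T$ given there at most doubles the size
of each bag, and it can be applied to an optimal tree decomposition of the
embedded graph obtained by making each crossing a vertex.

We finish with a question about the one substantial tool that our proof retains.

\begin{op}
Can Theorem~\ref{Main} be proved without the graph minor structure theorem?
\end{op}

\end{document}
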